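\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Coag}{Coag}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem*{Main}{Main result}
\theoremstyle{definition}
\newtheorem{Rmk}[Theo]{Remark}

\title{A short proof of the Bolthausen--Sznitman limit\\ for branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Berestycki and Schweinsberg proved that when the drift of branching Brownian motion with absorption is tuned to support about $N$ particles, the genealogy on the time scale $(\log N)^3$ converges to the Bolthausen--Sznitman coalescent. We give a short proof under the same hypotheses, which also yields the convergence of the population size to a continuous-state branching process of Neveu's type. Comparing the FKPP equation with one explicit function gives the Laplace transform of the size of a single family. The genealogy is then obtained from this transform by Fatou's lemma. No second barrier and no moment estimates for the particle system are needed.
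\end{abstract}

\tableofcontents

\section{Introduction}

In branching Brownian motion with absorption, finitely many particles are placed in $(0,\infty)$ at time zero. They move as independent Brownian motions with drift $-\mu$, each one splits in two at rate one, and any particle that touches the origin is removed. The process goes back to Kesten \cite{kesten}, who proved that survival is possible exactly when $\mu<\sqrt2$. If position is read as fitness, it is a simple model of a population under selection.

Berestycki, Berestycki and Schweinsberg \cite{bbs} studied the regime in which the drift is just below the critical value. For large integers $N$, let
\begin{equation}\label{mu}
L=\frac{\log N+3\log\log N}{\sqrt2},\qquad \mu=\sqrt{2-\frac{\pi^2}{L^2}}.
\end{equation}
With this drift and suitable initial conditions, the population remains of order $N$ for times of order $(\log N)^3$. Their main theorem, given in full as Theorem \ref{bosz} below, describes the ancestry of a random sample.

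\begin{Main}
Sample $n$ particles at time $t(\log N)^3$ and follow their ancestral lines backwards, measuring time in units of $(\log N)^3/2\pi^2$. As $N\to\infty$, the resulting partition-valued process converges to the Bolthausen--Sznitman coalescent in the sense of finite-dimensional distributions.
\end{Main}

The proof in \cite{bbs} takes up most of a paper of about ninety pages. Our purpose is to give a proof of a few pages. Apart from textbook facts, it uses three classical results, each stated where it is needed: McKean's representation for the FKPP equation, the existence of the critical traveling wave, and the formula for the law of the Bolthausen--Sznitman coalescent at a fixed time. No result of \cite{bbs} is assumed.

\subsection{Related work}

The time scale $(\log N)^3$ and the Bolthausen--Sznitman genealogy were predicted by Brunet, Derrida, Mueller and Munier \cite{bdmm1,bdmm2} for populations of fixed size under selection. To prove them for the model with absorption, the authors of \cite{bbs} stop particles at a second barrier near $L$. They control the remaining particles by first and second moments, and the progeny of the stopped particles by a Tauberian theorem. They then match small and large jumps with the generator of a continuous-state branching process, and reach the genealogy through the flows of bridges of Bertoin and Le Gall \cite{blg00,blg03}. Maillard \cite{maillard} developed this method further for systems with a moving barrier. Maillard and Schweinsberg \cite{ms} found a considerably shorter argument for the branching process limit, in the case of critical drift. Theirs is the most economical treatment of that step known to us, and it follows the same general strategy.

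The closest precursor of our approach is the nonrigorous work of Derrida and Simon \cite{ds}. They studied the survival probability through the FKPP equation on a half-line. Following the cutoff theory of Brunet and Derrida \cite{bd}, they postulated that the solution is an exponentially tilted sine arch joined to the critical traveling wave, and they derived a differential equation for the length of the arch. Our function (\ref{Gdef}) is a smooth version of their ansatz, and (\ref{bdef}) is their equation linearized at its fixed point. What we add is a proof that the ansatz is accurate for the initial data that arise from Laplace transforms, and that this suffices for the genealogy.

Comparison with a linear Dirichlet problem and the use of approximate solutions are familiar in the analysis of the FKPP equation; see Hamel, Nolen, Roquejoffre and Ryzhik \cite{hnrr} and Nolen, Roquejoffre and Ryzhik \cite{nrr}. Mytnik, Roquejoffre and Ryzhik \cite{mrr} applied such methods to limit theorems for branching Brownian motion without absorption. The gamma integral by which we handle sampling is a standard device for Poisson--Kingman partitions \cite{pk}. Johnston and Lambert \cite{jl} use it systematically for the genealogy of branching processes.

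\subsection{Continuous-state branching processes}

For $a\in\R$, the continuous-state branching process (CSBP) with branching mechanism
\[
\Psi(u)=au+2\pi^2u\log u
\]
is the Markov process $(Z(t),t\ge0)$ on $[0,\infty)$ determined by
\[
E\bigl[e^{-\lambda Z(s+t)}\bigm|Z(s)\bigr]=e^{-Z(s)u_t(\lambda)},\qquad\lambda>0,
\]
where $\partial_tu_t=-\Psi(u_t)$ and $u_0(\lambda)=\lambda$. Explicitly,
\begin{equation}\label{ut}
u_t(\lambda)=c_t\lambda^{\alpha_t},\qquad \alpha_t=e^{-2\pi^2t},\qquad c_t=e^{-a(1-\alpha_t)/2\pi^2}.
\end{equation}
This is a variant of the process introduced by Neveu \cite{neveu}. Letting $\lambda\to\infty$ shows that $P(Z(t)=0)=P(Z(0)=0)$ for all $t$.

\subsection{The Bolthausen--Sznitman coalescent}

The Bolthausen--Sznitman coalescent $(\Pi^n(s),s\ge0)$ is a Markov chain on the partitions of $\{1,\dots,n\}$, started from singletons. When there are $d$ blocks, any given $j\ge2$ of them merge at rate $\int_0^1x^{j-2}(1-x)^{d-j}\,dx$. If $\sigma$ is a partition with $d$ blocks of sizes $n_1,\dots,n_d$, then
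\begin{equation}\label{eppf}
P(\Pi^n(s)=\sigma)=\wp_{e^{-s}}(\sigma),\qquad\text{where}\quad
\wp_\alpha(\sigma)=\frac{\alpha^{d-1}(d-1)!}{(n-1)!}\prod_{j=1}^d\prod_{r=1}^{n_j-1}(r-\alpha).
\end{equation}
This formula is due to Bolthausen and Sznitman \cite{bosz}; see also Pitman \cite{pitman}.

We always number blocks in the order of their least elements. For a partition $\rho$ of $\{1,\dots,d\}$, let $\Coag(\sigma,\rho)$ be obtained by merging those blocks of $\sigma$ whose numbers lie in the same block of $\rho$. The rates do not depend on the sizes of the blocks, so
\begin{equation}\label{restart}
\text{given }\Pi^n(s)=\sigma,\quad (\Pi^n(s+r))_{r\ge0}\ \text{ has the law of }\ \bigl(\Coag(\sigma,\Pi^d(r))\bigr)_{r\ge0}.
\end{equation}

\subsection{Main results}

For each $N$, consider the process with drift (\ref{mu}), started from a possibly random configuration. Let $M_N(t)$ be the number of particles alive at time $t$, let $X_{i,N}(t)$ be their positions, and put
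\[
Z_N(t)=\sum_i e^{\mu X_{i,N}(t)}\sin\Bigl(\frac{\pi X_{i,N}(t)}L\Bigr)\one_{\{X_{i,N}(t)\le L\}},\qquad
Y_N(t)=\sum_ie^{\mu X_{i,N}(t)},
\]
\[
V_N(t)=\frac{Z_N(t(\log N)^3)}{N(\log N)^2}.
\]
The hypothesis of \cite{bbs} is that, for some probability measure $\nu$ on $[0,\infty)$,
\begin{equation}\label{hyp}
V_N(0)\Rightarrow\nu\qquad\text{and}\qquad\frac{Y_N(0)}{N(\log N)^3}\to0\ \text{ in probability}.
\end{equation}
The next three statements carry the same numbers as in \cite{bbs}.

\begin{Prop}\label{Vcsbp}
There is a constant $a\in\R$ with the following property. Under (\ref{hyp}), the finite-dimensional distributions of $(V_N(t),t\ge0)$ converge to those of the CSBP $(Z(t),t\ge0)$ with branching mechanism $\Psi$ and initial law $\nu$.
\end{Prop}

The proof gives
\begin{equation}\label{adef}
a=2\pi^2(\log\pi-\kappa),
\end{equation}
where $\kappa$ is the constant in the tail of the critical traveling wave (Lemma \ref{wave}). An analogous expression for critical drift appears in \cite{ms}.

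\begin{Theo}\label{Mcsbp}
Under (\ref{hyp}), the finite-dimensional distributions of $(M_N(t(\log N)^3)/2\pi N,\ t>0)$ converge to those of $(Z(t),t>0)$.
\end{Theo}

Now fix $t>0$ and $n\ge1$. Draw $n$ particles uniformly without replacement at time $t(\log N)^3$, and label them in the order drawn. For $0\le s\le2\pi^2t$, let $\Pi_N(s)$ be the partition of $\{1,\dots,n\}$ that groups the sampled particles according to their ancestors at time $(t-s/2\pi^2)(\log N)^3$. If fewer than $n$ particles are alive, $\Pi_N$ may be defined arbitrarily.

\begin{Theo}\label{bosz}
Suppose that (\ref{hyp}) holds and that $\nu(\{0\})=0$. Then $(\Pi_N(s),0\le s\le2\pi^2t)$ converges to $(\Pi^n(s),0\le s\le2\pi^2t)$ in the sense of finite-dimensional distributions.
\end{Theo}

\begin{Rmk}
In \cite{bbs}, Theorem 3 is printed with $2\pi$ in place of $2\pi^2$. This is a misprint. Proposition 1 and equation (7) of that paper give the stable index $e^{-2\pi^2t}$, which is copied in its Section 7.1 as $e^{-2\pi t}$. Only one of the two constants can be correct, and Proposition \ref{onestep} below shows directly that two particles sampled at time $t(\log N)^3$ have different ancestors at time zero with probability tending to $e^{-2\pi^2t}$.
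\end{Rmk}

\subsection{Overview of the proofs}

All three results come from one estimate, Corollary \ref{family}. It concerns a single particle, not too close to $L$, that contributes $z$ to $V_N(0)$. If $W$ is the normalized size of its family at time $t(\log N)^3$, then
\begin{equation}\label{informal}
1-E[e^{-\lambda W}]\sim z\,u_t(\lambda).
\end{equation}

The left-hand side solves the FKPP equation. In Section \ref{secfkpp} we bring this equation to the form
\[
\partial_tv=\partial_x^2v+(\pi/\ell)^2v-e^{x-\ell}v^2,\qquad v(t,0)=0,
\]
where $\ell\sim\log N$, and we collect some bounds for linear equations. Section \ref{secfront} contains the proof of (\ref{informal}). The idea is that $v$ is a sine arch which turns into a traveling wave near $x=\ell$. If the slope of the arch at its ends is $e^b$, then the wave forces its length to be $\ell+\kappa-b$. An arch of this length grows at rate
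\[
\frac{\pi^2}{\ell^2}-\frac{\pi^2}{(\ell+\kappa-b)^2}\approx\frac{2\pi^2(\kappa-b)}{\ell^3}.
\]
This explains both the time scale and the term $u\log u$ in $\Psi$. To make the argument rigorous, we write down a function with this shape and compute the error that it leaves in the equation. A weighted $L^1$ estimate shows that the relative error accumulated over a time of order $\ell^3$ is only $O(1/\ell)$.

In Section \ref{seccsbp}, we obtain Proposition \ref{Vcsbp} and Theorem \ref{Mcsbp} by taking a product over the initial particles. In Section \ref{secbosz}, we differentiate (\ref{informal}) in $\lambda$ to find the joint law of the ancestral partition of a sample and of the ancestors themselves. The partition has the law (\ref{eppf}), and the ancestors form a new, independent sample. Theorem \ref{bosz} follows by iteration.

\subsection{Notational conventions and index of notation}

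Limits are taken as $N\to\infty$ unless otherwise stated, and $N$ is always assumed to be large. Constants denoted by $C$, and those implicit in $O(\cdot)$, may depend on the fixed parameters of the statement being proved. They do not depend on $N$, on the space and time variables of the equations, or on the auxiliary parameter $K$. We write $C_K$ when dependence on $K$ is allowed. We put $\sinc y=(\sin y)/y$.

\begin{center}
\begin{tabular}{ll}
\hline
$\ell$, $k$, $T_N$ & length, frequency and time scale in the new units; see (\ref{units}).\\
$h$, $z_N$ & the sine arch, and the contribution of one particle to $V_N$; see (\ref{hz}).\\
$V$, $\bar M$, $\bar Y$ & three measures of the size of a configuration; see (\ref{sizes}).\\
$v$ & the tilted solution of the FKPP equation; see (\ref{vdef}).\\
$P_t$, $[f]$ & the linear semigroup in the strip, and the coefficient of $h$ in $f$.\\
$g$, $\kappa$ & the tilted traveling wave and its tail constant; see Lemma \ref{wave}.\\
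$G$, $R$ & the approximate solution and its error; see (\ref{Gdef}) and (\ref{Rdef}).\\
\hline
\end{tabular}
\end{center}

\section{The FKPP equation with absorption}\label{secfkpp}

\subsection{A change of units}

From now on, we multiply all positions by $\mu$ and all times by $\mu^2/2$. Put
\begin{equation}\label{units}
\ell=\mu L,\qquad k=\pi/\ell,\qquad T_N=\tfrac12\mu^2(\log N)^3.
\end{equation}
In the new units, particles move with generator $\partial_x^2-2\partial_x$ and branch at rate $2/\mu^2=1+k^2$. The old time $t(\log N)^3$ becomes $tT_N$, and we write $\bX_N(t)$ for the configuration at that time. Since $\ell=\sqrt2L+O(1/L)$,
\begin{equation}\label{asymp}
\ell\sim\log N,\qquad e^\ell\sim N\ell^3,\qquad T_N\sim\ell^3.
\end{equation}
Define
\begin{equation}\label{hz}
h(x)=\frac{\sin kx}{k}\one_{\{x\le\ell\}},\qquad
z_N(x)=\frac{ke^xh(x)}{N(\log N)^2}=(\pi+o(1))\,e^{x-\ell}h(x),
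\end{equation}
where the $o(1)$ does not depend on $x$. For a configuration $\bx=(x_i)$, let
\begin{equation}\label{sizes}
V(\bx)=\sum_iz_N(x_i),\qquad\bar M(\bx)=\sum_i\frac1{2\pi N},\qquad\bar Y(\bx)=\sum_ie^{x_i-\ell}.
\end{equation}
Then $V_N(t)=V(\bX_N(t))$. We define $\bar M_N(t)$ and $\bar Y_N(t)$ in the same way. The second part of (\ref{hyp}) says that $\bar Y_N(0)\to0$ in probability.

Let $E_x$ denote expectation for the process started from one particle at $x$, and let $X_i(t)$ be the positions at time $t$. For a continuous function $f:(0,\infty)\to[0,\infty)$, put
\[
U(t,x)=1-E_x\Bigl[\exp\Bigl(-\sum_if(X_i(t))\Bigr)\Bigr].
\]
McKean's representation, which is obtained by conditioning on the first branching time (see \cite{mckean}, and \cite{hhk} for its use with absorption), states that $U$ is a classical solution of
\[
\partial_tU=\partial_x^2U-2\partial_xU+(1+k^2)(U-U^2),\qquad t,x>0.
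\]
It is continuous up to the boundary except possibly at $(0,0)$, with $U(t,0)=0$ and $U(0,x)=1-e^{-f(x)}$. Therefore
\begin{equation}\label{vdef}
v(t,x)=(1+k^2)e^{\ell-x}U(t,x)
\end{equation}
satisfies
\begin{equation}\label{pde}
\partial_tv=\partial_x^2v+k^2v-e^{x-\ell}v^2,\qquad v(t,0)=0,\qquad0\le v\le2e^{\ell-x}.
\end{equation}

\subsection{Linear equations in a strip}

Let $D$ be $(0,\ell)$ or $(0,\infty)$. We will consider bounded classical solutions of
\begin{equation}\label{linear}
\partial_tw=\partial_x^2w+(k^2-q)w+F\quad\text{for }x\in D,\qquad w(t,0)=0,
\end{equation}
continuous up to the boundary except possibly at $(0,0)$. Here $q\ge0$ and $F$ are bounded continuous functions of $(t,x)$. Let $B$ be Brownian motion with generator $\partial_x^2$ started from $x$, and let $\tau$ be its exit time from $D$. The Feynman--Kac formula reads
\begin{equation}\label{FK}
w(t,x)=E\Bigl[\mathcal E_{t\wedge\tau}\,w(t-t\wedge\tau,B_{t\wedge\tau})+\int_0^{t\wedge\tau}\mathcal E_r\,F(t-r,B_r)\,dr\Bigr],
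\end{equation}
where $\mathcal E_r=\exp\int_0^r(k^2-q(t-s,B_s))\,ds$.

In this subsection $D=(0,\ell)$, and $P_tf(x)=e^{k^2t}E[f(B_t);\,t<\tau]$.

\begin{Lemma}\label{strip}
Let $w$ solve (\ref{linear}) in the strip, let $t\le K\ell^2$, and put
\[
\Delta=\sup_{r\le t}|w(r,\ell)|+\int_0^\ell(\ell-y)\sup_{r\le t}|F(r,y)|\,dy.
\]
Then for $0<x<\ell$,
\[
|w(t,x)|\le P_t|w(0,\cdot)|(x)+e^{\pi^2K}\Delta\,x/\ell.
\]
If $q=0$, then also $|w(t,x)-P_tw(0,\cdot)(x)|\le e^{\pi^2K}\Delta\,x/\ell$.
\end{Lemma}

\begin{proof}
In (\ref{FK}) we have $\mathcal E_r\le e^{k^2r}\le e^{\pi^2K}$, and $\mathcal E_r=e^{k^2r}$ if $q=0$. The probability that $B$ exits at $\ell$ is $x/\ell$. The Green's function of $B$ in the strip is $(x\wedge y)(\ell-x\vee y)/\ell$, which is at most $(\ell-y)x/\ell$. Both bounds follow.
\end{proof}

The kernel of $P_t$ has the two classical expansions
\begin{align}
p_t(x,y)&=\frac2\ell\sum_{j\ge1}e^{(1-j^2)k^2t}\sin(jkx)\sin(jky)\label{fourier}\\
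&=e^{k^2t}\sum_{j\in\Z}\bigl(\gamma_t(x-y+2j\ell)-\gamma_t(x+y+2j\ell)\bigr),\label{images}
\end{align}
where $\gamma_t$ is the centered Gaussian density with variance $2t$. In particular, $P_th=h$. Write
\[
[f]=\frac{2\pi^2}{\ell^3}\int_0^\ell f(y)h(y)\,dy,\qquad\text{so that }[h]=1.
\]
As in \cite{bbs}, we apply the inequality $|\sin j\theta|\le j\sin\theta$, valid for $0\le\theta\le\pi$, to the terms $j\ge2$ of (\ref{fourier}). This gives
\begin{equation}\label{mixing}
P_{K\ell^2}f(x)=\bigl(1+O(e^{-K})\bigr)[f]\,h(x)\qquad\text{for all }f\ge0,\ K\ge1.
\end{equation}

Our initial data will be bounded by a multiple of
\[
H(x)=1+h(x)+\ell^3e^{-x}.
\]
The three terms correspond to $\bar Y$, $V$ and $\bar M$. The next lemma says that $P_tH$ stays small near $\ell$, which is where the nonlinear term of (\ref{pde}) acts.

\begin{Lemma}\label{Hlem}
For $0\le t\le K\ell^2$ and $0<x<\ell$, we have $P_tH(x)\le C_K(1+\ell-x)^3$.
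\end{Lemma}

\begin{proof}
By continuity we may assume that $t>0$. Since $P_t1\le C_K$ and $P_th(x)=h(x)\le\ell-x$, only the term $\ell^3e^{-y}$ of $H(y)$ needs attention. Its contribution is at most $C_K\ell^3$, which settles the case $x\le\ell/2$.

Let $x\ge\ell/2$. The range $y\ge\ell/4$ contributes at most $C_K\ell^3e^{-\ell/4}\le C_K$. For $y\le\ell/4$, we have $|x\pm y+2j\ell|\ge(1+|j|)\ell/4$. By scaling, $|\gamma_t''(r)|\le C|r|^{-3}$ uniformly in $t$. Hence (\ref{images}) gives $|\partial_x\partial_yp_t|\le C_K\ell^{-3}$ on $[\ell/2,\ell]\times[0,\ell/4]$. The kernel vanishes when $x=\ell$ or $y=0$, so $p_t(x,y)\le C_K(\ell-x)y/\ell^3$ on this rectangle. Integrating against $\ell^3e^{-y}$ gives at most $C_K(\ell-x)$.
\end{proof}

\subsection{Linear equations on the half-line}

The next lemma shows that if there is damping to the right of $\ell$, then errors grow by at most a constant factor over times of order $\ell^3$. Let
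\[
\|f\|=\int_0^\infty|f(x)|\bigl(1+(\ell-x)^+\bigr)\,dx.
\]

\begin{Lemma}\label{stable}
Fix $c>0$. Let $w$ solve (\ref{linear}) on $(0,\infty)$, and suppose that $q(t,x)\ge c$ whenever $x>\ell$. Then for all $t\ge0$,
\[
\bigl[\,|w(t,\cdot)|\,\bigr]\le\frac{Ce^{Ct/\ell^3}}{\ell^3}\Bigl(\|w(0,\cdot)\|+t\sup_{r\le t}\|F(r,\cdot)\|\Bigr).
\]
\end{Lemma}

\begin{proof}
Let
\[
Q_tf(x)=E\Bigl[\exp\Bigl(k^2t-c\int_0^t\one_{\{B_r>\ell\}}\,dr\Bigr)f(B_t);\,t<\tau\Bigr].
\]
By (\ref{FK}),
\begin{equation}\label{duhamel}
|w(t,\cdot)|\le Q_t|w(0,\cdot)|+\int_0^tQ_r|F(t-r,\cdot)|\,dr.
\end{equation}
Put $A=\sqrt{2/c}$, $k_1=\pi/(\ell+A)$ and $\theta=k_1\cot(k_1A)\in(0,1/A]$. Define
\[
\psi(x)=\frac{\sin k_1x}{k_1}\quad(x\le\ell),\qquad\psi(x)=\psi(\ell)e^{-\theta(x-\ell)}\quad(x>\ell).
\]
The choice of $\theta$ makes $\psi'$ continuous, and hence Lipschitz. We have $h(x)\le\psi(x)\le A+(\ell-x)^+$. Since $\theta^2+k^2\le c$ for large $N$,
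\[
\psi''+(k^2-c\one_{\{x>\ell\}})\psi\le(k^2-k_1^2)\psi\le2\pi^2A\ell^{-3}\psi\qquad\text{for }x\ne\ell.
\]
It\^o's formula now gives $Q_t\psi\le e^{Ct/\ell^3}\psi$. By time reversal, $Q_t$ is symmetric with respect to Lebesgue measure, so
\[
\int_0^\infty h\,Q_t|f|\le\int_0^\infty\psi\,Q_t|f|=\int_0^\infty|f|\,Q_t\psi\le Ce^{Ct/\ell^3}\|f\|.
\]
The lemma follows by integrating (\ref{duhamel}) against $h$.
\end{proof}

\section{The motion of the front}\label{secfront}

\subsection{The critical traveling wave}

Kolmogorov, Petrovskii and Piscounov \cite{kpp} proved that there is a smooth increasing function $\phi:\R\to(0,1)$ with
\[
\phi''-2\phi'+\phi-\phi^2=0,\qquad\phi(-\infty)=0,\qquad\phi(\infty)=1.
\]
Put $g(\xi)=e^{-\xi}\phi(\xi)$, so that
\begin{equation}\label{gode}
g''=\phi g=e^\xi g^2.
\end{equation}
The following asymptotics are well known. We include the short proof.

\begin{Lemma}\label{wave}
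After replacing $\phi$ by a suitable translate, the following hold. The function $g$ is convex and decreasing, with $0<g(\xi)\le e^{-\xi}$ and $|g'(\xi)|\le1\wedge e^{-\xi}$. There is a constant $\kappa$ such that
\[
g(\xi)=-\xi+\kappa+O(e^{\xi/2}),\qquad g'(\xi)=-1+O(e^{\xi/2})\qquad\text{for }\xi\le0.
\]
\end{Lemma}

\begin{proof}
For any translate, $0<g\le e^{-\xi}$ and $0<g''\le e^{-\xi}$. Thus $g$ is convex and decreases to zero, and $0<-g'(\xi)=\int_\xi^\infty g''\le e^{-\xi}$. On a half-line $(-\infty,\xi_0]$ where $\phi\le1/16$,
\[
\bigl(e^{\xi/4}(g/4-g')\bigr)'=e^{\xi/4}(1/16-\phi)g\ge0.
\]
Hence $g=O(e^{-\xi/4})$ as $\xi\to-\infty$, and then $g''=O(e^{\xi/2})$ by (\ref{gode}). Integrating twice gives $g'=-c+O(e^{\xi/2})$ and $g=-c\xi+\kappa+O(e^{\xi/2})$ for some constants $c$ and $\kappa$. By convexity, $0<-g'\le c$. Replacing $\phi$ by $\phi(\cdot+r)$ multiplies $c$ by $e^r$, so we can arrange that $c=1$.
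\end{proof}

From now on, $a$ is defined by (\ref{adef}).

\subsection{An approximate solution}

Fix $\beta>0$, and let
\begin{equation}\label{bdef}
b(t)=\kappa+(\log\beta-\kappa)e^{-2\pi^2t/\ell^3},\qquad\text{so that}\quad b'=\frac{2\pi^2(\kappa-b)}{\ell^3}.
\end{equation}
Note that $b$ is bounded uniformly in $t\ge0$ and $N$. Writing $b=b(t)$, define
\begin{equation}\label{Gdef}
G(t,x)=e^b\,\frac{\sin\bigl(\omega\,g(x-\ell+b)\bigr)}{\omega},\qquad\text{where}\quad\omega=\frac{\pi}{g(b-\ell)}.
\end{equation}
Where $g$ is nearly linear, $G$ is a sine arch. Where $g$ is of order one, $G$ is close to the tilted wave $e^bg(x-\ell+b)$. The frequency $\omega$ is chosen so that $G(t,0)=0$. The error that $G$ leaves in (\ref{pde}) is
\begin{equation}\label{Rdef}
R=\partial_tG-\partial_x^2G-k^2G+e^{x-\ell}G^2.
\end{equation}

\begin{Lemma}\label{Glem}
There are constants $c,C>0$ such that for all $t\ge0$:
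\begin{enumerate}
\item[(i)] $0\le e^{x-\ell}G(t,x)\le1$ for $x\ge0$, and $e^{x-\ell}G(t,x)\ge c$ for $x\ge\ell$;
\item[(ii)] $|G(t,x)-e^{b(t)}h(x)|\le Cx/\ell$ for $0\le x\le\ell$;
\item[(iii)] $|R(t,x)|\le C\ell^{-3}\one_{\{x\le\ell\}}+C\ell^{-2}e^{-|x-\ell|/3}$ for $x\ge0$. In particular, $\|R(t,\cdot)\|\le C/\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
When no argument is shown, $g$ and its derivatives are evaluated at $\xi=x-\ell+b$. Lemma \ref{wave} gives $\pi/\omega=\ell+\kappa-b+O(e^{-\ell/2})$, and therefore
\begin{equation}\label{omega}
\omega^{-1}=k^{-1}+O(1),\qquad\omega=k+O(\ell^{-2}),\qquad k^2-\omega^2=b'+O(\ell^{-4}).
\end{equation}

(i) We have $e^{x-\ell}G=\phi(\xi)\sinc(\omega g)$, and $0<\omega g\le\pi$ because $g$ is decreasing. If $x\ge\ell$, then $\phi(\xi)\ge\phi(b)$ and $\omega g\le\omega g(b)=O(1/\ell)$.

(ii) The function $\delta(x)=g(x-\ell+b)-g(b-\ell)+x$ is convex and nondecreasing, with $\delta(0)=0$ and $\delta(\ell)=O(1)$. Hence $0\le\delta(x)\le Cx/\ell$ on $[0,\ell]$. Since $\omega g=\pi-\omega(x-\delta(x))$, we get from (\ref{omega}) that
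\[
e^{-b}G=\omega^{-1}\sin\bigl(\omega(x-\delta(x))\bigr)=\bigl(k^{-1}+O(1)\bigr)\bigl(\sin kx+O(x/\ell^2)\bigr)=h(x)+O(x/\ell).
\]

(iii) Write $R=R_1-R_2$, where
\[
R_1=\partial_tG-(k^2-\omega^2)G,\qquad R_2=\partial_x^2G+\omega^2G-e^{x-\ell}G^2.
\]
By (\ref{gode}), $e^{x-\ell}G^2=e^bg''\sinc^2(\omega g)$. Differentiating (\ref{Gdef}) twice in $x$ then gives
\[
e^{-b}R_2=\omega\sin(\omega g)\,(1-g'^2)+g''\bigl(\cos(\omega g)-\sinc^2(\omega g)\bigr).
\]
Both $\cos y$ and $\sinc^2y$ equal $1+O(y^2)$, so Lemma \ref{wave} yields
\[
|R_2|\le C\omega^2\bigl(g\,(1-g'^2)+e^\xi g^4\bigr)\le C\ell^{-2}e^{-|\xi|/3}.
\]
For $R_1$, regard $\omega$ and $G$ as functions of $b$. We have $\partial_b\omega/\omega=-g'(b-\ell)/g(b-\ell)=O(1/\ell)$, and so
\[
\partial_bG=G+e^bg'\cos(\omega g)+e^b\,\frac{\partial_b\omega}{\omega}\,g\,\bigl(\cos(\omega g)-\sinc(\omega g)\bigr)=G+O\bigl(|g'|+g/\ell\bigr).
\]
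Now multiply by $b'=O(\ell^{-3})$, and use (\ref{omega}) and $G\le Cg$. This gives $|R_1|\le C\ell^{-3}(|g'|+g/\ell)$. Finally, $|g'|+g/\ell$ is at most $C$ for $0\le x\le\ell$, and at most $Ce^{\ell-x}$ for $x\ge\ell$.
\end{proof}

\subsection{The distance to the approximate solution}

\begin{Prop}\label{front}
Fix $\beta>0$ and $t>0$. For each $N$, let $v$ be a function of the form (\ref{vdef}). Suppose that $v(0,\cdot)\le CH$ on $(0,\ell)$ and that $[v(0,\cdot)]\to\beta$. Then, uniformly in $0<x<\ell$,
\[
v(tT_N,x)=\bigl(e^{\kappa(1-\alpha_t)}\beta^{\alpha_t}+o(1)\bigr)h(x)+O(x/\ell).
\]
\end{Prop}

\begin{proof}
Let $T=tT_N$, and fix $K\ge1$. The difference $w=v-G$ solves (\ref{linear}) on $(0,\infty)$ with
\[
q=e^{x-\ell}(v+G),\qquad F=-R.
\]
By (\ref{pde}) and Lemma \ref{Glem}(i), we have $|w|\le2e^{\ell-x}$ and $0\le q\le3$, and $q\ge c$ for $x\ge\ell$. We treat three time intervals in turn.

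\emph{From $0$ to $K\ell^2$.} The function $v$ solves (\ref{linear}) in the strip with $q=e^{x-\ell}v$ and $F=0$, and $v(\cdot,\ell)\le2$. Lemmas \ref{strip} and \ref{Hlem} give
\[
v(r,x)\le C_K(1+\ell-x)^3\qquad\text{for }r\le K\ell^2,\ 0<x<\ell.
\]
We may also view $v$ as a solution of (\ref{linear}) with $q=0$ and $F=-e^{x-\ell}v^2$. By the last bound, the corresponding quantity $\Delta$ is at most $2+C_K\int_0^\infty y(1+y)^6e^{-y}\,dy\le C_K$. The second part of Lemma \ref{strip} gives $|v(K\ell^2,\cdot)-P_{K\ell^2}v(0,\cdot)|\le C_K$ on $(0,\ell)$. We combine this with (\ref{mixing}), Lemma \ref{Glem}(ii) and the fact that $e^{b(K\ell^2)}\to\beta$, and obtain
\[
|w(K\ell^2,x)|\le\bigl(Ce^{-K}+o(1)\bigr)h(x)+C_K\qquad\text{for }0<x<\ell.
\]
Together with $|w|\le2e^{\ell-x}$ for $x\ge\ell$, this shows that $\|w(K\ell^2,\cdot)\|\le(Ce^{-K}+o(1))\ell^3$.

\emph{From $K\ell^2$ to $T-\ell^2$.} Apply Lemma \ref{stable} to $w$, starting at time $K\ell^2$. Since $T=O(\ell^3)$ and $\|R(r,\cdot)\|\le C/\ell$ for all $r$,
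\[
\bigl[\,|w(T-\ell^2,\cdot)|\,\bigr]\le Ce^{-K}+o(1)+C/\ell.
\]
Neither $C$ nor the left-hand side depends on $K$. Hence the left-hand side tends to zero.

\emph{From $T-\ell^2$ to $T$.} Apply the first part of Lemma \ref{strip} to $w$, starting at time $T-\ell^2$. Here $\Delta\le C$ by Lemma \ref{Glem}(iii). Using (\ref{mixing}) with $K=1$,
\[
|w(T,x)|\le C\bigl[\,|w(T-\ell^2,\cdot)|\,\bigr]h(x)+Cx/\ell=o(1)\,h(x)+Cx/\ell.
\]
The result now follows from Lemma \ref{Glem}(ii), because $b(T)\to\kappa+(\log\beta-\kappa)\alpha_t$.
\end{proof}

In terms of the particle system, Proposition \ref{front} reads as follows. This corollary is the only estimate from Sections \ref{secfkpp} and \ref{secfront} that is used later.

\begin{Cor}\label{family}
Fix $t>0$ and $\lambda_1,\lambda_2,\lambda_3\ge0$ with $\lambda_1+\lambda_2>0$. Then, uniformly in $0<x<\ell$,
\[
1-E_x\bigl[e^{-\lambda_1V_N(t)-\lambda_2\bar M_N(t)-\lambda_3\bar Y_N(t)}\bigr]
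=z_N(x)\Bigl(u_t(\lambda_1+\lambda_2)+o(1)+O\Bigl(\frac1{\ell-x}\Bigr)\Bigr).
\]
\end{Cor}

\begin{proof}
The left-hand side is $U(tT_N,x)$ for the function $f(x)=\lambda_1z_N(x)+\lambda_2/2\pi N+\lambda_3e^{x-\ell}$. By (\ref{asymp}) and (\ref{hz}),
\[
e^{\ell-x}f(x)=(1+o(1))\Bigl(\pi\lambda_1h(x)+\frac{\lambda_2}{2\pi}\ell^3e^{-x}+\lambda_3\Bigr)\le CH(x),
\]
uniformly in $x$. We have $[h]=1$, $[\ell^3e^{-x}]\to2\pi^2\int_0^\infty xe^{-x}\,dx=2\pi^2$ and $[1]\to0$. Also, Lemma \ref{Hlem} at time zero gives
\[
[e^{\ell-x}f^2]\le C[e^{x-\ell}H^2]\le C\ell^{-3}\int_0^\infty y(1+y)^6e^{-y}\,dy\to0.
\]
Because $f-f^2\le1-e^{-f}\le f$, the hypotheses of Proposition \ref{front} hold with $\beta=\pi(\lambda_1+\lambda_2)$. By (\ref{ut}) and (\ref{adef}), $e^{\kappa(1-\alpha_t)}\beta^{\alpha_t}=\pi u_t(\lambda_1+\lambda_2)$. It remains to note that $U/z_N=(1+o(1))\,v/(\pi h)$ and that $h(x)\ge(2/\pi)\,x(\ell-x)/\ell$.
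\end{proof}

\section{Convergence to the CSBP}\label{seccsbp}

\subsection{Regular configurations}

Let $(\bx_N)$ be deterministic configurations, indexed by an infinite set of integers $N$. We call the sequence \emph{regular with mass $m\in[0,\infty)$} if $V(\bx_N)\to m$ and $\bar Y(\bx_N)\to0$. The positions $x_i$ in $\bx_N$ then satisfy
\begin{equation}\label{null}
\min_i(\ell-x_i)\to\infty,\qquad\max_iz_N(x_i)\to0.
\end{equation}
The first assertion holds because $e^{x_i-\ell}\le\bar Y(\bx_N)$, and the second because $z_N(x)\le C(\ell-x)e^{x-\ell}$ for $x\le\ell$. The families of different particles are independent. Corollary \ref{family} and (\ref{null}) therefore give, for every regular sequence,
\begin{equation}\label{product}
E_{\bx_N}\bigl[e^{-\lambda_1V_N(t)-\lambda_2\bar M_N(t)-\lambda_3\bar Y_N(t)}\bigr]-e^{-V(\bx_N)u_t(\lambda_1+\lambda_2)}\to0.
\end{equation}
The following lemma transfers such statements to random configurations.

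\begin{Lemma}\label{transfer}
Let $I$ be $[0,\infty)$ or $(0,\infty)$. Let $\Phi_N$ be measurable functions such that $\Phi_N(\bx_N)\to0$ for every regular sequence with mass in $I$. Let $\bX_N$ be random configurations such that $\bar Y(\bX_N)\to0$ in probability and $V(\bX_N)$ converges in distribution to an $I$-valued random variable. Then $\Phi_N(\bX_N)\to0$ in probability.
\end{Lemma}

\begin{proof}
Let $\eps>0$. There are a compact set $I_0\subset I$ and numbers $\delta_N\to0$ such that, for large $N$, the set $S_N=\{\bx:V(\bx)\in I_0,\ \bar Y(\bx)\le\delta_N\}$ contains $\bX_N$ with probability at least $1-\eps$. For large $N$ we have $|\Phi_N|\le\eps$ on $S_N$. Otherwise, by compactness, there would be a regular sequence with mass in $I_0$ along which $|\Phi_N|>\eps$.
\end{proof}

\subsection{Proofs of Proposition \ref{Vcsbp} and Theorem \ref{Mcsbp}}

By (\ref{hyp}) and Lemma \ref{transfer}, the convergence (\ref{product}) holds in probability with $\bX_N(0)$ in place of $\bx_N$. Taking expectations and using the continuity theorem for Laplace transforms, we get
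\begin{equation}\label{triple}
\bigl(V_N(t),\bar M_N(t),\bar Y_N(t)\bigr)\Rightarrow\bigl(Z(t),Z(t),0\bigr)\qquad\text{for every }t>0.
\end{equation}
In particular, Lemma \ref{transfer} applies to $\bX_N(t)$ for every $t\ge0$. If $\nu(\{0\})=0$, it applies with $I=(0,\infty)$.

Now let $0=t_0<\dots<t_J$ and $\theta_0,\dots,\theta_J>0$. The Markov property, (\ref{product}) and Lemma \ref{transfer}, applied to $\bX_N(t_{J-1})$, give
\[
E\Bigl[e^{-\sum_{j\le J}\theta_jV_N(t_j)}\Bigr]
=E\Bigl[e^{-\sum_{j\le J-1}\theta_jV_N(t_j)}\,e^{-u_{t_J-t_{J-1}}(\theta_J)V_N(t_{J-1})}\Bigr]+o(1).
\]
The process $Z$ satisfies the same identity with no error term, so Proposition \ref{Vcsbp} follows by induction on $J$. By (\ref{triple}), $\bar M_N(t)-V_N(t)\to0$ in probability for each $t>0$, which gives Theorem \ref{Mcsbp}. \qed

\section{Convergence to the Bolthausen--Sznitman coalescent}\label{secbosz}

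We use two ways of sampling from a configuration. A \emph{uniform sample} of size $n$ consists of $n$ independent uniform draws. In a \emph{weighted sample}, the draws are again independent, but a particle at $x$ is chosen with probability proportional to $z_N(x)$. If the total weight is zero, the sample and all functions of it take a cemetery value.

\subsection{The ancestors at one time}

Start the process from a configuration $\bx=(x_i)$, and take a sample of size $n$, of either kind, from $\bX_N(t)$. Let $\sigma$ be the partition of $\{1,\dots,n\}$ according to ancestors at time zero, and let $d$ be its number of blocks. Let $i_j$ be the index of the ancestor of the $j$th block. Denote by $\mathsf P_{\bx}$ the law of $(\sigma;i_1,\dots,i_d)$.

When $V(\bx)>0$, we compare $\mathsf P_{\bx}$ with the probability measure
\[
\mathsf Q_{\bx}(\sigma;i_1,\dots,i_d)=\wp_{\alpha_t}(\sigma)\prod_{j=1}^d\frac{z_N(x_{i_j})}{V(\bx)}.
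\]
Under $\mathsf Q_{\bx}$, the partition has the law of $\Pi^n(2\pi^2t)$. Given the partition, the ancestors form a weighted sample of size $d$ from $\bx$.

\begin{Prop}\label{onestep}
Fix $t>0$ and $n\ge1$, and let $(\bx_N)$ be regular with mass $m>0$. For either kind of sample, the total variation distance between $\mathsf P_{\bx_N}$ and $\mathsf Q_{\bx_N}$ tends to zero.
\end{Prop}

\begin{proof}
Write $\alpha=\alpha_t$ and $c=c_t$. Let $W_i$ be the contribution of the descendants of particle $i$ to $\bar M_N(t)$ if the sample is uniform, and to $V_N(t)$ if it is weighted. The $W_i$ are independent. Put $W=\sum_iW_i$.

Fix a partition $\sigma$ with block sizes $n_1,\dots,n_d$. For each $N$, choose any distinct indices $i_1,\dots,i_d$. The identity $W^{-n}=\int_0^\infty\lambda^{n-1}e^{-\lambda W}\,d\lambda/(n-1)!$ and independence give
\begin{align}
\mathsf P_{\bx_N}(\sigma;i_1,\dots,i_d)&=E\Bigl[W^{-n}\prod_{j=1}^dW_{i_j}^{n_j};\,W>0\Bigr]\notag\\
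&=\int_0^\infty\frac{\lambda^{n-1}}{(n-1)!}\prod_{j=1}^dE\bigl[W_{i_j}^{n_j}e^{-\lambda W_{i_j}}\bigr]\prod_{i\notin\{i_1,\dots,i_d\}}E\bigl[e^{-\lambda W_i}\bigr]\,d\lambda.\label{gamma}
\end{align}
The last product is at least $E[e^{-\lambda W}]$, which tends to $e^{-mc\lambda^\alpha}$ by (\ref{product}). By Corollary \ref{family} and (\ref{null}),
\[
\frac{1-E[e^{-\lambda W_{i_j}}]}{z_N(x_{i_j})}\to c\lambda^\alpha\qquad\text{for every }\lambda>0.
\]
As a function of $\lambda>0$, the left-hand side is concave, and each of its derivatives is convex or concave. Pointwise convergence of differentiable convex functions to a differentiable limit implies convergence of the derivatives. Applying this fact $n_j$ times, we get
\[
\frac{E[W_{i_j}^{n_j}e^{-\lambda W_{i_j}}]}{z_N(x_{i_j})}\to c\alpha\lambda^{\alpha-n_j}\prod_{r=1}^{n_j-1}(r-\alpha).
\]
Fatou's lemma in (\ref{gamma}) now yields
\[
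\liminf_{N\to\infty}\frac{\mathsf P_{\bx_N}(\sigma;i_1,\dots,i_d)}{\prod_j\bigl(z_N(x_{i_j})/V(\bx_N)\bigr)}
\ge\frac{\prod_j\prod_{r=1}^{n_j-1}(r-\alpha)}{(n-1)!}\int_0^\infty(mc\alpha)^d\lambda^{d\alpha-1}e^{-mc\lambda^\alpha}\,d\lambda.
\]
The substitution $y=mc\lambda^\alpha$ shows that the integral equals $\alpha^{d-1}(d-1)!$. Thus the right-hand side is $\wp_\alpha(\sigma)$.

The indices were arbitrary for each $N$, and there are finitely many partitions. Hence there are numbers $\eps_N\to0$ such that $\mathsf P_{\bx_N}\ge(1-\eps_N)\mathsf Q_{\bx_N}$ at every outcome with distinct indices. Under $\mathsf Q_{\bx_N}$, two indices coincide with probability at most $n^2\max_iz_N(x_i)/V(\bx_N)$, which tends to zero by (\ref{null}). Both measures have total mass one, so their total variation distance is $\sum(\mathsf Q_{\bx_N}-\mathsf P_{\bx_N})^+$, and this tends to zero.
\end{proof}

\subsection{Coalescence}

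\begin{proof}[Proof of Theorem \ref{bosz}]
We prove the following claim by induction on $J$. Let $0\le t_0<\dots<t_J$ and $n\ge1$, and take a sample of size $n$, of either kind, from $\bX_N(t_J)$. Let $\sigma_j$ be its partition according to ancestors in $\bX_N(t_j)$. Then
\begin{equation}\label{claim}
(\sigma_j)_{0\le j<J}\Rightarrow\bigl(\Pi^n(2\pi^2(t_J-t_j))\bigr)_{0\le j<J}.
\end{equation}
For $J=0$, the claim says only that the sample exists with probability tending to one. This holds by Proposition \ref{Vcsbp}, because $\nu(\{0\})=0$.

Let $J\ge1$, and let $\mathcal F$ be the history of the process, including its genealogy, up to time $t_{J-1}T_N$. Let $i_1,\dots,i_d$ be the ancestors in $\bX_N(t_{J-1})$ of the blocks of $\sigma_{J-1}$. For $j<J-1$, let $\rho_j$ be the partition of $\{1,\dots,d\}$ that groups $i_1,\dots,i_d$ according to their ancestors in $\bX_N(t_j)$. The $\rho_j$ are determined by $\mathcal F$ and $(i_1,\dots,i_d)$, and
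\begin{equation}\label{coag}
\sigma_j=\Coag(\sigma_{J-1},\rho_j)\qquad\text{for }j<J-1.
\end{equation}

By the Markov property, the conditional law of $(\sigma_{J-1};i_1,\dots,i_d)$ given $\mathcal F$ is $\mathsf P_{\bX_N(t_{J-1})}$, with $t_J-t_{J-1}$ in the role of $t$. Apply Lemma \ref{transfer} with $I=(0,\infty)$, taking $\Phi_N(\bx)$ to be the total variation distance between $\mathsf P_\bx$ and $\mathsf Q_\bx$, or $1$ if $V(\bx)=0$. By Proposition \ref{onestep} and bounded convergence, replacing this conditional law by $\mathsf Q_{\bX_N(t_{J-1})}$ changes the joint law of $\sigma_{J-1}$ and the $\rho_j$ by $o(1)$ in total variation.

After the replacement, $\sigma_{J-1}$ is independent of $\mathcal F$ and has the law of $\Pi^n(2\pi^2(t_J-t_{J-1}))$. Given $\sigma_{J-1}$, the particles $i_1,\dots,i_d$ form a weighted sample of size $d$ from $\bX_N(t_{J-1})$. By the induction hypothesis, the conditional law of $(\rho_j)_{j<J-1}$ given $\sigma_{J-1}$ converges to the law of $(\Pi^d(2\pi^2(t_{J-1}-t_j)))_{j<J-1}$. Comparing (\ref{coag}) with (\ref{restart}) proves (\ref{claim}).

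Finally, take $t_J=t$ and a uniform sample. In a population of $M\ge n$ particles, samples of size $n$ with and without replacement can be coupled so that they differ with probability at most $n^2/M$. By Theorem \ref{Mcsbp}, the number of particles in $\bX_N(t)$ tends to infinity in probability. Hence (\ref{claim}) also holds for sampling without replacement, in which case $\sigma_j=\Pi_N(2\pi^2(t-t_j))$. The times $t_j\in[0,t)$ are arbitrary, so this covers all times $s\in(0,2\pi^2t]$. At $s=0$, both partitions consist of singletons whenever the sample exists. This completes the proof.
\end{proof}

\end{document}
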